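# A short proof of the Hijazi inequality on complete manifolds of finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Große's Hijazi inequalities for complete spin manifolds of finite volume and for conformally parabolic manifolds, including the equality case. One estimate covers both eigenvalues and the essential spectrum, and it needs none of her additional hypotheses on dimension, scalar curvature or spectrum. The key observation is that the sequence $\Psi=(\delta^{-k}D^k\xi)_{k\ge0}$ of Dirac iterates of a spinor $\xi$ satisfies $|D\Psi|\le\delta|\Psi|$ pointwise, so it can be treated like an eigenspinor.

## 1. Introduction

Let $(M,g)$ be a connected Riemannian spin manifold without boundary, of dimension $n\ge3$, with Dirac operator $D$ and scalar curvature $s$. Put
$$a=\frac{4(n-1)}{n-2},\qquad b=\frac{4(n-1)}{n},\qquad p=\frac{2(n-2)}{n-1}\in[1,2).$$
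The conformal Laplacian is $L=a\,d^*d+s$. The bottom of its spectrum and the conformally invariant Yamabe constant are
$$\mu=\inf_{0\ne v\in C_c^\infty(M)}\frac{\int vLv}{\|v\|_2^2},\qquad Q=\inf_{0\ne v\in C_c^\infty(M)}\frac{\int vLv}{\|v\|_{2n/(n-2)}^2}.$$
Either may be $-\infty$. As in [G1], set
$$\lambda_1^+(g)=\inf_\phi\frac{\|D\phi\|_2^2}{(D\phi,\phi)},\qquad \lambda^+_{\min}=\inf_{g_0}\lambda_1^+(g_0)\operatorname{vol}(g_0)^{1/n}.$$
Here $\phi$ runs over the compactly supported smooth spinors with $(D\phi,\phi)>0$, and $g_0$ runs over the finite-volume metrics conformal to $g$. The manifold is *conformally parabolic* if some metric conformal to $g$ is complete and has finite volume.

### Previous results

On closed manifolds, Hijazi [H] proved that every Dirac eigenvalue satisfies
$$\lambda^2\ge\frac{n}{4(n-1)}\,\mu. \tag{1}$$
Große [G1, Theorems 1.1–1.3] proved three extensions.

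1. On complete manifolds of finite volume, (1) holds for eigenvalues. Equality with $\lambda\neq0$ forces a real Killing spinor, so $M$ is Einstein and closed.
2. On such manifolds, (1) holds on the essential spectrum if $n\ge5$, $s$ is bounded below, and $Q\ne0$.
3. On conformally parabolic manifolds, $(\lambda^+_{\min})^2\ge\frac n{4(n-1)}Q$, provided some complete finite-volume conformal metric satisfies one of two conditions: either $0\notin\sigma_{\rm ess}(D)$, or $n\ge5$ and $s$ is bounded below.

Nakad [N] carried her method over to Spin$^c$ manifolds, with the corresponding restrictions on dimension and curvature. Versions for bounded geometry appear in [G2, AG]. Große expected the restrictions on dimension and curvature to be unnecessary [G1, Remark 4.2]. Bär [B, §3] also suggested that (1) may hold for the whole spectrum of every complete manifold of finite volume.

### Results

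**Theorem A.** *Let $(M,g)$ be complete and of finite volume. Then (1) holds for every $\lambda$ in the spectrum of $D$. If equality holds for an eigenvalue $\lambda\neq0$, then its eigenspinors are real Killing spinors, and $M$ is Einstein and closed.*

**Theorem B.** *Let $(M,g)$ be conformally parabolic. Then*
$$(\lambda^+_{\min})^2\ge\frac{n}{4(n-1)}\,Q .$$

Theorem A contains statements 1 and 2, and Theorem B contains statement 3. To my knowledge, the removal of the additional hypotheses in 2 and 3 is new.

### What is simpler

The three statements have three separate proofs in [G1].

- The first uses the structure theorem for zero sets of eigenspinors, and logarithmic cut-offs around those sets.
- The second uses Weyl sequences $\phi_i$ for $(D-\lambda)^2$, a refined Kato inequality, gradient bounds for powers of $|\phi_i|$, and a lower bound for $\|\phi_i\|_p$.
- The third uses the stability of the essential spectrum under compact changes of the metric, and a case distinction.

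None of these tools is needed here. Lemma 1 replaces a Weyl sequence by a single object that satisfies $|D\Psi|\le\delta|\Psi|$ pointwise, so there are no error terms to control. Lemma 2 derives $\mu\le b\delta^2$ from this inequality with one integration by parts. Theorem A follows at once, and Theorem B follows from it by Hölder's inequality.

The new step is Lemma 1. Its construction is borrowed from Rota's shift model in operator theory [Ro]. Lemma 2 uses Hijazi's conformal identity, with the conformal factor built from the spinor as in [G1]. The regularization and the test function in Lemma 2 are those of Frank and Loss [FL] for zero modes on $\mathbb R^n$, who also noted that a pointwise bound on $|D\psi|$ suffices. See [Re, WZ] for their zero-mode criterion on manifolds. We prove both lemmas in full.

## 2. Standard facts

Besides the spectral theorem, we use the following.

**Completeness.** If $M$ is complete, then $D$ is essentially self-adjoint on compactly supported smooth spinors [GL, Theorem 1.17]. There are also cut-offs $\eta_j\in C_c^\infty(M,[0,1])$ with $\sup|d\eta_j|\to0$, such that on any given compact set $\eta_j=1$ for all large $j$.

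**Interior regularity.** If $D^j\phi\in L^2$ for all $j\geq 0$, then $\phi$ is smooth. For every compact $K\subset M$ and every $m$,
$$\|\phi\|_{C^m(K)}\le C(K,m)\sum_{j=0}^{m+n}\|D^j\phi\|_2. \tag{2}$$
This is the local elliptic estimate combined with the local Sobolev embedding. It needs no bounds on the geometry.

**The Schrödinger–Lichnerowicz formula.** We have $D^2=\nabla^*\nabla+s/4$. The twistor operator $P_X\phi=\nabla_X\phi+\frac1nX\cdot D\phi$ satisfies $|\nabla\phi|^2=|P\phi|^2+\frac1n|D\phi|^2$. Hence, for compactly supported smooth $\phi$,
$$b\int|D\phi|^2=\int s|\phi|^2+4\int|P\phi|^2. \tag{3}$$

**Conformal covariance** [H]. For a smooth function $\rho>0$, put
$$h=\rho^{p/2},\qquad g_\rho=\rho^{4/(n-1)}g=h^{4/(n-2)}g.$$
A subscript $\rho$ marks objects that belong to $g_\rho$. Under the usual fibrewise isometric identification of the spinor bundles,
$$D_\rho(\phi/\rho)=\rho^{-\frac{n+1}{n-1}}D\phi,\qquad dV_\rho=\rho^{\frac{2n}{n-1}}dV,\qquad s_\rho\,dV_\rho=h\,Lh\,dV. \tag{4}$$
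Apply (3) to $\phi/\rho$ in the metric $g_\rho$. Since $p-2=-\frac2{n-1}$, this gives Hijazi's identity
$$b\int\rho^{p-2}|D\phi|^2\,dV=\int\frac{|\phi|^2}{\rho^2}\,h\,Lh\,dV+4\int|P_\rho(\phi/\rho)|^2\,dV_\rho . \tag{5}$$

**Killing spinors** [F, §5.2]. If $\psi\neq0$ and $\nabla_X\psi=-\frac\lambda nX\cdot\psi$ for all $X$, with $\lambda\in\mathbb R$, then $\operatorname{Ric}=4(n-1)\frac{\lambda^2}{n^2}\,g$. We use this only in the equality case.

## 3. Two lemmas

A *family* is a sequence $\Psi=(\psi_k)_{k\ge0}$ of smooth spinors such that $\sum_k\|\psi_k\|^2_{C^m(K)}<\infty$ for every $m$ and every compact $K$. Operators act on families componentwise. The function
$$|\Psi|^2=\sum_k|\psi_k|^2$$
is smooth, because the series converges locally uniformly with all derivatives. Summing over the components, with the same $\rho$ for each, shows that (5) holds for compactly supported families. We regard a single spinor $\psi$ as the family $(\psi,0,0,\dots)$.

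**Lemma 1.** *Let $M$ be complete, $\lambda\in\sigma(D)$ and $\delta>|\lambda|$. Then there is a family $\Psi$ with $0<\int|\Psi|^2<\infty$ and $|D\Psi|\le\delta|\Psi|$ at every point.*

*Proof.* Choose $r$ with $|\lambda|<r<\delta$. The spectral subspace of $D$ for $[-r,r]$ is nonzero. Let $\xi$ be a unit vector in it, so that $\|D^k\xi\|_2\le r^k$ for all $k$. Put
$$\psi_k=\delta^{-k}D^k\xi .$$
Then $\|D^j\psi_k\|_2\le r^j(r/\delta)^k$. By (2), each $\psi_k$ is smooth and $\|\psi_k\|_{C^m(K)}$ decays geometrically in $k$. So $\Psi=(\psi_k)$ is a family, and $1\le\int|\Psi|^2<\infty$. Since $D\psi_k=\delta\psi_{k+1}$,
$$|D\Psi|^2=\delta^2\sum_{k\ge1}|\psi_k|^2\le\delta^2|\Psi|^2.\qquad\blacksquare$$

**Lemma 2.** *Let $M$ be complete with $\mu>-\infty$, and let $\delta\ge0$. Let $\Psi$ be a family with $|D\Psi|\le\delta|\Psi|$ and $\int|\Psi|^p<\infty$. Then, for every compact $K\subset\{\Psi\ne0\}$,*
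$$(b\delta^2-\mu)\int_M|\Psi|^p\,dV\ \ge\ T_K:=4\int_K\bigl|P_{|\Psi|}(\Psi/|\Psi|)\bigr|^2\,dV_{|\Psi|}\ \ge\ 0 .$$

The term $T_K$ matters only for the equality case.

*Proof.* Let $\eta\in C_c^\infty(M,[0,1])$ equal $1$ near $K$, and let $\tau=\sup|d\eta|$. For $\varepsilon>0$ we apply (5) with
$$\Phi=\eta^2\Psi,\qquad \rho=(|\Phi|^2+\varepsilon^2)^{1/2},\qquad h=\rho^{p/2}.$$

*The left side of (5).* The Leibniz rule gives $|D\Phi|\le(\delta+2\tau)\,\eta|\Psi|$. In particular, $D\Phi$ vanishes wherever $\Phi$ does. At all other points, $\rho\ge\eta^2|\Psi|$ and $1\le p<2$ give
$$\rho^{p-2}|D\Phi|^2\le(\delta+2\tau)^2\,\eta^{2p-2}|\Psi|^p\le(\delta+2\tau)^2|\Psi|^p. \tag{6}$$

*The right side of (5).* Consider the functions
$$v=h-\varepsilon^{p/2},\qquad w=\frac{|\Phi|^2}{\rho^2}\,h=h-\varepsilon^2h^{-\frac n{n-2}} .$$
Both are smooth and supported in $\operatorname{supp}\eta$. Their differentials are
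$$dv=dh,\qquad dw=\Bigl(1+\frac n{n-2}\,\frac{\varepsilon^2}{\rho^2}\Bigr)dh,$$
so $\langle dw,dh\rangle\ge|dv|^2$. Integration by parts and the definition of $\mu$ give
$$\int w\,Lh\ \ge\ \int\bigl(a|dv|^2+s\,wh\bigr)\ \ge\ \mu\int v^2+\int s\,(wh-v^2). \tag{7}$$

*The limits.* Combining (5), (6) and (7), we get
$$b(\delta+2\tau)^2\int|\Psi|^p\ \ge\ \mu\int v^2+\int s\,(wh-v^2)+4\int_K|P_\rho(\Phi/\rho)|^2\,dV_\rho .$$
Let $\varepsilon\to0$ with $\eta$ fixed. The functions $v^2$ and $wh=|\Phi|^2\rho^{p-2}$ both converge pointwise and boundedly to $|\Phi|^p$. They vanish outside the compact set $\operatorname{supp}\eta$, on which $s$ is bounded. So the integral containing $s$ tends to $0$. Near $K$ we have $\Phi=\Psi$, and $\rho\to|\Psi|>0$ smoothly, so the last term tends to $T_K$. Thus
$$b(\delta+2\tau)^2\int|\Psi|^p\ \ge\ \mu\int\eta^{2p}|\Psi|^p+T_K .$$
Now take $\eta=\eta_j$ and let $j\to\infty$. Then $\tau\to0$, and dominated convergence gives the claim. $\blacksquare$

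## 4. Proof of Theorem A

We may assume $\mu>-\infty$. Since $|\Psi|^p\le1+|\Psi|^2$ and the volume is finite, every square-integrable family satisfies $\int|\Psi|^p<\infty$.

**The inequality.** Let $\lambda\in\sigma(D)$ and $\delta>|\lambda|$. Lemma 2, applied to the family from Lemma 1, gives $b\delta^2\ge\mu$. Letting $\delta\downarrow|\lambda|$ proves (1).

**The equality case.** Let $0\ne\psi\in L^2$ satisfy $D\psi=\lambda\psi$, with $\lambda\ne0$ and $b\lambda^2=\mu$. Lemma 2 with $\Psi=\psi$ and $\delta=|\lambda|$ gives $T_K=0$ for every compact subset $K$ of $U=\{\psi\ne0\}$.

Work on $U$ in the metric $\hat g=g_{|\psi|}$, and put $\phi=\psi/|\psi|$. The vanishing of all $T_K$, together with (4), gives
$$\hat\nabla_X\phi=-\tfrac1nX\cdot\hat D\phi,\qquad \hat D\phi=f\phi,\qquad\text{where } f=\lambda|\psi|^{-2/(n-1)} .$$
Taking the divergence of the first equation yields $\hat\nabla^*\hat\nabla\phi=\frac1n\hat D^2\phi$. The Schrödinger–Lichnerowicz formula therefore reads
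$$\hat s\,\phi=b\,\hat D^2\phi=b\,(f^2\phi+df\cdot\phi).$$
So $df\cdot\phi$ is a real multiple of $\phi$. Clifford multiplication by $df$ is skew-Hermitian, so $df\cdot\phi=0$, and hence $df=0$.

Since $\lambda\ne0$, the function $|\psi|$ is locally constant on $U$. Each level set $\{|\psi|=c\}$ with $c>0$ is then open and closed in $M$, so $|\psi|$ is constant on $M$. Rescale $\psi$ so that $|\psi|=1$. Then $\hat g=g$ and
$$\nabla_X\psi=-\tfrac\lambda nX\cdot\psi .$$
Thus $\psi$ is a real Killing spinor, and $M$ is Einstein with positive Ricci curvature. By the Bonnet–Myers theorem, $M$ is closed. $\blacksquare$

## 5. Proof of Theorem B

We may assume $Q>0$. Fix a complete finite-volume metric $\bar g$ conformal to $g$. Let $g_0$ be any finite-volume metric conformal to $g$, and let $\phi$ be a compactly supported smooth spinor on $(M,g_0)$.

Following an idea used in [G1] and [B], we change the metric away from the support of $\phi$. Choose $\chi\in C_c^\infty(M,[0,1])$ equal to $1$ near $\operatorname{supp}\phi$, and put
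$$g^t=\chi\,g_0+t\,(1-\chi)\,\bar g,\qquad 0<t\le1 .$$
This metric is conformal to $g$. It equals $t\bar g$ outside a compact set, so it is complete and has finite volume. It equals $g_0$ near $\operatorname{supp}\phi$, so $\|\phi\|_2$ and $\|D\phi\|_2$ are the same for $g^t$ and $g_0$.

Hölder's inequality $\|v\|_2^2\le\operatorname{vol}(g^t)^{2/n}\|v\|^2_{2n/(n-2)}$ in the metric $g^t$ shows that $\mu(g^t)\ge Q\operatorname{vol}(g^t)^{-2/n}$. By Theorem A for $g^t$ and the spectral theorem,
$$b\,\|D\phi\|_2^2\ \ge\ \mu(g^t)\,\|\phi\|_2^2\ \ge\ Q\operatorname{vol}(g^t)^{-2/n}\|\phi\|_2^2 .$$
As $t\to0$, dominated convergence gives $\operatorname{vol}(g^t)\to\int\chi^{n/2}dV_{g_0}\le\operatorname{vol}(g_0)$. Hence
$$b\operatorname{vol}(g_0)^{2/n}\,\|D\phi\|_2^2\ \ge\ Q\,\|\phi\|_2^2 . \tag{8}$$
If $(D\phi,\phi)>0$, the Cauchy–Schwarz inequality and (8) give
$$\frac{\|D\phi\|_2^2}{(D\phi,\phi)}\operatorname{vol}(g_0)^{1/n}\ \ge\ \frac{\|D\phi\|_2}{\|\phi\|_2}\operatorname{vol}(g_0)^{1/n}\ \ge\ \sqrt{Q/b}.$$
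Taking the infimum over $\phi$ and $g_0$ proves the theorem. $\blacksquare$

## 6. Remarks

**The volume hypothesis.** In Theorem A, finite volume is used only for the inclusion $L^2\subset L^p$. It cannot simply be dropped: as Große observed, hyperbolic space has $\mu>0$ and $0\in\sigma(D)$. See [B, §3].

**The closing question of [G1].** Let $N$ be a closed spin manifold of dimension $2$ or $3$ with positive scalar curvature. Example 4.3 of [G1] notes that $Q(N\times\mathbb R)>0$. It asks whether $0$ can lie in the essential Dirac spectrum of a complete finite-volume metric conformal to $N\times\mathbb R$. It cannot, because by (8) the Dirac operator of every such metric is invertible.

## References

[AG] B. Ammann, N. Große, *Relations between threshold constants for Yamabe type bordism invariants*, arXiv:1502.05232.

[B] C. Bär, *Spectral bounds for Dirac operators on open manifolds*, Ann. Global Anal. Geom. 36 (2009), 67–79.

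[F] T. Friedrich, *Dirac Operators in Riemannian Geometry*, Graduate Studies in Mathematics 25, AMS, 2000.

[FL] R. L. Frank, M. Loss, *A sharp criterion for zero modes of the Dirac equation*, arXiv:2201.03610.

[G1] N. Große, *The Hijazi inequality on conformally parabolic manifolds*, arXiv:0804.3878.

[G2] N. Große, *Solutions of the equation of a spinorial Yamabe-type problem on manifolds of bounded geometry*, arXiv:1004.3387.

[GL] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983).

[H] O. Hijazi, *A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors*, Comm. Math. Phys. 104 (1986), 151–162.

[N] R. Nakad, *The Hijazi inequalities on complete Riemannian Spin$^c$ manifolds*, Adv. Math. Phys. 2011, Article ID 471810.

[Re] J. Reuß, *A note on the existence of nontrivial zero modes on Riemannian manifolds*, arXiv:2503.01602.

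[Ro] G.-C. Rota, *On models for linear operators*, Comm. Pure Appl. Math. 13 (1960), 469–472.

[WZ] G. Wang, M. Zhang, *Conformal invariants for the zero mode equation*, arXiv:2512.17854.
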